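\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[hmargin=2.5cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{repeatA}{Theorem A}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
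\DeclareMathOperator{\re}{Re}

\title[Higher commutators in the Arveson--Douglas theorem]{Higher commutators and exact asymptotics in the Arveson--Douglas theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Arveson--Douglas theorem to commutators of every length. For any polynomial submodule of finite multiplicity, homogeneous or not, whose quotient is supported in dimension $\delta$, the commutators of length $k$ of the quotient shifts and their adjoints belong to $\cS_p$ for all $p>2\delta/k$. This range is optimal. For homogeneous submodules we also prove the endpoint estimate, and show that the singular values of every compact polynomial in the shifts and their adjoints either decrease rapidly or are asymptotic to a rational power times a power of the logarithm.
\end{abstract}

\maketitle

\section{Introduction}

The Arveson--Douglas theorem says that a quotient of the $d$-shift by polynomial relations is normal up to an error whose size is set by the dimension of the variety. If the quotient behaved like an algebra of pseudodifferential operators, more would be true. Each further commutator would be smaller than the last, and every operator would have a definite order and a leading term. In this paper we prove the first statement for all polynomial relations, and the second for homogeneous ones.

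Let $H_d^2$ be the Drury--Arveson space, which has kernel $(1-\langle z,w\rangle)^{-1}$ on the unit ball $\B_d$, and let $T_j$ be multiplication by $z_j$ on $H_d^2\otimes\C^r$. Put $R_d=\C[z_1,\ldots,z_d]$. For a submodule $J\subseteq R_d^r$, let $Q$ be the projection onto $\cQ_J=(H_d^2\otimes\C^r)\ominus\overline J$, and put
\[
 P=1-Q,\qquad S_j=QT_jQ,\qquad \delta=\dim_\C V(\Ann(R_d^r/J)).
\]
If $J$ is homogeneous, $\cQ_{J,n}$ is the part of $\cQ_J$ of degree $n$. Singular values are written $s_1(X)\ge s_2(X)\ge\cdots$, and $\|\cdot\|_p$ is the quasi-norm of the Schatten class $\cS_p$.

\begin{definition}
Let $\cT_J$ be the $*$-algebra generated by $Q,S_1,\ldots,S_d$, with no closure taken. A \emph{commutator of length $k\ge2$} is an operator $[X_1,[X_2,\ldots,[X_{k-1},X_k]\ldots]]$ with all $X_i\in\cT_J$.
\end{definition}

Arveson conjectured that commutators of length two lie in Schatten classes \cite{Arv05}, and Douglas proposed the threshold $\delta$ \cite{Dou}. Our main result gives the threshold for every length.

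\begin{maintheorem}\label{thm:A}
Let $J\subseteq R_d^r$ be a submodule of infinite codimension, and let $X$ be a commutator of length $k$. Then $X\in\cS_p$ for every $p>2\delta/k$. If $J$ is homogeneous, then moreover
\[
 \|X|_{\cQ_{J,n}}\|\le C(n+1)^{-k/2},\qquad s_m(X)=O(m^{-k/(2\delta)}).
\]
\end{maintheorem}

All three exponents are optimal for every $k$ and $\delta$, by Example~\ref{ex:sharp}. An individual operator may be smaller than these bounds allow. Our second result describes what can happen.

\begin{maintheorem}\label{thm:B}
Let $J\subseteq R_d^r$ be homogeneous and let $X\in\cT_J$. Either $\|X|_{\cQ_{J,n}}\|$ and $s_m(X)$ decrease faster than every power, or there are a rational $\alpha\ge0$ and $c,\eps>0$ with
\[
 \|X|_{\cQ_{J,n}}\|=cn^{-\alpha}\bigl(1+O(n^{-\eps})\bigr).
\]
If $\alpha>0$, there are also a rational $p>0$, an integer $1\le\ell\le d$ and $c'>0$ with
\[
 s_m(X)\sim c'\Bigl(\frac{(\log m)^{\ell-1}}{m}\Bigr)^{1/p}.
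\]
\end{maintheorem}

Fractions and logarithms occur even for ordinary self-commutators. Example~\ref{ex:logs} realizes every rational $p\in(\delta-1,\delta)$ together with every $\ell<\delta$.

For $k=2$, Guo and K.~Wang treated homogeneous principal ideals and low dimensions \cite{GW}. Engli\v s and Eschmeier treated cones that are smooth away from the origin \cite{EE}. They used generalized Toeplitz operators, a calculus in which each commutator gains a full power of $n$, whereas in general each commutator after the first gains only half a power. The homogeneous case of Theorem~\ref{thm:A} with $k=2$ is the theorem of Bruce and Dor-On \cite{BD}, obtained independently by Ding, Fang and Tang \cite{DFT1}. The latter authors then proved the range $p>\delta$ without homogeneity \cite{DFT2}. We use that theorem as an input. Its strict inequality is the only source of loss in our argument when $\delta\ge2$, since Theorem~\ref{thm:self} passes from length two to length $k$ at the endpoint. We do not prove the endpoint estimate itself, or Theorem~\ref{thm:B}, for nonhomogeneous $J$.

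We now outline the proofs. For homogeneous $J$ we work in Fock space. Let $V$ consist of the elements of $J$ up to a fixed large degree. We integrate the projections onto the spaces $e^{\langle z,b\rangle}V$ over $b\in\C^d$. The resulting operator $G$ vanishes on $\cQ_J$, and in Section~\ref{sec:gap} the uniqueness theorem of \cite{BD} shows that it is bounded below on $\overline J$. This bound is a counterpart of the lifting estimates for sampled metrics in \cite[Theorem~E]{DFT1} and \cite[\S6]{DFT2}. It makes $P$ a smooth function of $G$.

A translate of $G$ depends only on the translate of $V$, which is a point of a Grassmannian. Resolution of singularities therefore gives a compactification of $\C^d$ on which the translates of every $X\in\cT_J$ depend smoothly. Section~\ref{sec:symbols} builds this calculus and obtains the graded estimate. In Section~\ref{sec:asymptotics} the exponents of Theorem~\ref{thm:B} are read off from orders of vanishing at the boundary, following the use of resolution for scalar integrals in \cite{Ati}.

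Without homogeneity, $Q$ is no longer the Fock projection associated with $J$, and Section~\ref{sec:regularity} uses another argument. If $Z$ is a coordinate on the sphere, invariance of $\overline J$ expresses $[Z,[Z^*,Q]]$ quadratically in first commutators, up to terms coming from the ambient shift. This resembles the harmonic map equation, and we use it to gain one commutator at a time. The difficulty is that the Schatten exponent eventually falls below one, where averaging is unavailable and Fuglede's theorem fails (see \cite{PSTZ}). We use dyadic decompositions, as in the theory of Hankel operators in these classes \cite[Chapter~6]{Pel}, and work with one complex coordinate at a time. The cost of a decomposition is then governed by the real dimension two, which does not exceed $2\delta$.

\section{Preliminaries}

We fix the models of the shift and state the two earlier results on which the proofs depend. The letters $C$ and $c$ denote positive constants that may change from line to line.

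\subsection{Drury--Arveson, Fock and Hardy spaces}\label{subsec:models}

Let $E_n$ be the projection onto degree $n$, and put $E_{\le n}=E_0+\cdots+E_n$, $N=\sum nE_n$ and $\Lambda=(N+1)^{1/2}$. Since $QT_jP=0$, we have $B_j:=[T_j,Q]=PT_jQ$. We use the standard identities
\begin{equation}\label{eq:compression}
 [T_i^*,T_j]=(N+1)^{-1}(\delta_{ij}-T_jT_i^*),\qquad
 [S_i^*,S_j]=Q[T_i^*,T_j]Q-B_i^*B_j .
\end{equation}
Let $R_{d,\le n}$ be the polynomials of degree at most $n$, and let $I=\Ann(R_d^r/J)$. The affine Hilbert polynomial of $I$ has degree $\delta$, so
\begin{equation}\label{eq:rank}
 \rank(QE_{\le n})\le r\dim\bigl(R_{d,\le n}/(I\cap R_{d,\le n})\bigr)=O(n^\delta).
\end{equation}

Put $d\mu=\pi^{-d}dz$ and $\tilde f(z)=e^{-|z|^2/2}f(z)$. The Fock space $\cF$ consists of the entire $\C^r$-valued functions with $\tilde f\in L^2(\mu)$. On each degree, the Fock, Hardy and Drury--Arveson norms are proportional, so rescaling each degree identifies the three spaces. Under these identifications $T_j$ is $z_j\Lambda^{-1}$ on $\cF$, and $z_j\bigl((N+d)/(N+1)\bigr)^{1/2}$ on the Hardy space. If $J$ is homogeneous, $P$ becomes the projection onto the Fock closure of $J$.

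\begin{example}\label{ex:sharp}
Let $d=\delta+1$ and $J=(z_d^2)$. For each monomial $z^\gamma$ in the first $\delta$ variables, $S_d$ acts on the span of $z^\gamma$ and $z^\gamma z_d$ as $(|\gamma|+1)^{-1/2}e$, where $e$ is the lower triangular matrix unit. We have $[e^*,e]=h=\operatorname{diag}(1,-1)$ and $[e,h]=2e$. Alternating $S_d^*$ and $S_d$ thus gives a commutator $X$ of length $k$ with $\|X|_{\cQ_{J,n}}\|\asymp n^{-k/2}$ and $s_m(X)\asymp m^{-k/(2\delta)}$.
\end{example}

\subsection{Weighted translations and kernels}

Put $\jb z=(1+|z|^2)^{1/2}$ and
\[
 (D_af)(z)=e^{-\langle z,a\rangle-|a|^2/2}f(z+a),\qquad k_w=D_{-w}1 .
\]
We regard $\cF$ as a subspace of $L^2(\mu)\otimes\C^r$ through $f\mapsto\tilde f$. Then $D_a$ extends to translation by $a$ followed by a unimodular multiplication, and $D_aD_b$ is a unimodular multiple of $D_{a+b}$. An operator $X$ on $\cF$, extended by zero, is the integral operator whose matrix kernel is given by $\langle K_X(z,w)u,v\rangle=\langle X(k_wu),k_zv\rangle$. Unbounded operators such as $z_j$ and $\Lambda^s$ are taken on the functions with $\tilde f$ rapidly decreasing. The translate $X_a=D_aXD_{-a}$ satisfies
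\begin{equation}\label{eq:translate}
 |K_{X_a}(z,w)|=|K_X(z+a,w+a)| .
\end{equation}
For a space $V$ of polynomials we write $V_a=\{f(a+\cdot):f\in V\}$.

\subsection{Uniqueness and the first commutators}

For an ideal $I$, let $\mathcal A(I)$ be its closure among entire functions under locally uniform convergence. For a polynomial $h=\sum h_\gamma z^\gamma$ put $h^*(\partial)=\sum\overline{h_\gamma}\partial^\gamma$. For vectors, $h^*(\partial)g=\sum_ih_i^*(\partial)g_i$.

\begin{proposition}[{\cite[Lemmas~2.7 and~3.3, Proposition~4.2]{BD}}]\label{prop:BD}
Let $I$ be a polynomial ideal and $(a_\nu)$ a sequence of points. After passing to a subsequence, there is an ideal $L$ with the following properties. Every element of $L$ is a limit of polynomials $h_\nu\in I_{a_\nu}$ of bounded degree. If $g$ is a locally uniform limit of functions $g_\nu\in\mathcal A(I_{a_\nu})$, if $\tilde g$ has polynomial growth, and if $(h^*(\partial)g)(0)=0$ for all $h\in L$, then $g=0$.
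\end{proposition}

\begin{theorem}[{\cite[Theorem~1.2]{DFT2}}]\label{thm:DFT}
For every submodule $J\subseteq R_d^r$ with $\delta>0$, we have $[S_i^*,S_j]\in\cS_p$ for all $p>\delta$.
\end{theorem}

Theorem~\ref{thm:DFT} is needed only for nonhomogeneous $J$, and Proposition~\ref{prop:BD} only for homogeneous $J$.

\section{A spectral gap for polynomial submodules}\label{sec:gap}

This section recovers the Fock closure of $J$ from a finite-dimensional subspace of $J$. For a subspace $V\subseteq R_{d,\le m}^r$ with Fock projection $P_V$, define
\[
 G(V)=\int_{\C^d}D_{-b}P_{V_b}D_b\,d\mu(b).
\]
The integrand is the projection onto $k_bV$. A change of variable gives $G(V)_a=G(V_a)$.

\begin{lemma}\label{lem:G}
The operator $G(V)$ is bounded. For each smooth differential operator $\mathcal D$ on a Grassmannian of $R_{d,\le m}^r$ there is $L$ such that, for all $M$ and uniformly in $V$,
\[
 |\mathcal DK_{G(V)}(z,w)|\le C_M\jb z^L\jb{z-w}^{-M}.
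\]
\end{lemma}
\begin{proof}
Translation $\tau_b$ on $R_{d,\le m}^r$ and its inverse have norm $O(\jb b^m)$. If $U$ is a smooth local frame for $V$, then $P_{V_b}=\tau_bU(U^*\tau_b^*\tau_bU)^{-1}U^*\tau_b^*$. Hence $\|\mathcal DP_{V_b}\|=O(\jb b^L)$ for some $L$. The vector $D_bk_w$ is a unimodular multiple of $k_{w-b}$, so its part of degree at most $m$ has norm $O(e^{-|w-b|^2/4})$. Integrating $\jb b^Le^{-|z-b|^2/4-|w-b|^2/4}$ gives the estimate. Without derivatives we may take $L=0$, and Schur's test gives boundedness.
\end{proof}

\begin{proposition}\label{prop:gap}
Let $J\subseteq R_d^r$ be a submodule and put $V^m=J\cap R_{d,\le m}^r$. There are $m$ and $c>0$ such that $\langle G(V^m)f,f\rangle\ge c\|f\|_\cF^2$ for all $f\in J$.
\end{proposition}
\begin{proof}
Otherwise there are $f_\nu\in J$ for which $\phi_\nu(b)=\|P_{V^\nu_b}D_bf_\nu\|^2$ satisfies $\nu\int\phi_\nu\,d\mu<\|f_\nu\|^2$. Let $\omega$ be the probability measure proportional to $\jb b^{-2d-2}d\mu(b)$. There is a point $a=a_\nu$ with
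\[
 \int\bigl(|\tilde f_\nu|^2+\nu\phi_\nu\bigr)(a+b)\,d\omega(b)<2|\tilde f_\nu(a)|^2,
\]
because this inequality holds after integration in $a$. Put $g_\nu=D_{a_\nu}f_\nu/|\tilde f_\nu(a_\nu)|$. Then
\begin{equation}\label{eq:normalized}
 |g_\nu(0)|=1,\qquad \int|\tilde g_\nu|^2d\omega\le2,\qquad
 \int\|P_{V^\nu_{a_\nu+b}}D_bg_\nu\|^2d\omega(b)\le2/\nu .
\end{equation}
The mean value inequality for $D_zg_\nu$ on the unit ball gives $|\tilde g_\nu(z)|\le C\jb z^{d+1}$. By Montel's theorem we may assume that $g_\nu\to g$ locally uniformly, where $|g(0)|=1$ and $\tilde g$ has polynomial growth.

Suppose that $h_\nu\in J_{a_\nu}$ have bounded degree and converge to $h$. For large $\nu$ we have $h_\nu(b+\cdot)\in V^\nu_{a_\nu+b}$, and
\[
 \langle D_bg_\nu,h_\nu(b+\cdot)\rangle=\langle g_\nu,k_bh_\nu\rangle=e^{-|b|^2/2}(h_\nu^*(\partial)g_\nu)(b).
\]
By \eqref{eq:normalized} these functions of $b$ tend to zero in $L^2(\B_d)$. Thus $(h^*(\partial)g)(0)=0$.

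We pass to scalars with Shalit's auxiliary variables \cite[\S5]{Sha}. Put $\Theta f=\sum_it_if_i(z)$, let $I\subseteq\C[z,t]$ be generated by $\Theta J$, and apply Proposition~\ref{prop:BD} at the points $(a_\nu,0)$. The part linear in $t$ of an element of $I_{(a_\nu,0)}$ lies in $\Theta J_{a_\nu}$. Hence the part linear in $t$ of any $F\in L$ is $\Theta h$ with $h$ as in the preceding paragraph, and $(F^*(\partial)\Theta g)(0)=(h^*(\partial)g)(0)=0$. Also $\Theta g_\nu\in\mathcal A(I_{(a_\nu,0)})$, since it is an exponential times an element of that ideal. The proposition gives $\Theta g=0$, contrary to $|g(0)|=1$.
\end{proof}

\section{Symbols at infinity}\label{sec:symbols}

In this section and the next, $J$ is homogeneous and operators act on $\cF$. Fix $V=V^m$ as in Proposition~\ref{prop:gap}. We compactify $\C^d$ so that $a\mapsto V_a$ extends smoothly, and show that the translates of all elements of $\cT_J$ then extend smoothly as well.

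\subsection{The compactification}

By Hironaka's theorem \cite{Hir}, there is a smooth projective variety with a morphism to $\mathbb P^d$ that is an isomorphism over $\C^d$, such that the complement of $\C^d$ is a divisor with simple normal crossings and $a\mapsto V_a$ extends to a morphism. In local coordinates the divisor is $y_1\cdots y_l=0$. There $\jb a^{-1}$ is a positive smooth multiple of $\prod|y_i|^{m_i}$ with integers $m_i\ge1$, and $da_1\wedge\cdots\wedge da_d$ is a Laurent monomial in $y_1,\ldots,y_l$ times a nonvanishing form.

Let $q$ be a common multiple of all the $m_i$. For $i\le l$, replace $y_i$ by the coordinates $|y_i|^{m_i/q}$ and $\arg y_i$. The transition maps remain smooth, and we obtain a compact manifold with corners $\Omega$ whose interior is $\C^d$. Both $V_a$ and $a/\jb a$ are smooth on $\Omega$. At most $d$ of the boundary faces $\Omega_i$ meet at a point. We can choose their defining functions $\rho_i$ so that
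\begin{equation}\label{eq:Omega}
 \jb a^{-1/q}=\prod_i\rho_i,\qquad d\mu=\prod_i\rho_i^{-v_i-1}\,d\lambda,
\end{equation}
where the $v_i$ are integers and $\lambda$ is a positive smooth density on $\Omega$.

\begin{definition}
A \emph{symbol} is a matrix function $K_y(z,w)$ of $y\in\Omega$ and $z,w\in\C^d$, continuous together with its derivatives in $y$, such that for each smooth differential operator $\mathcal D$ on $\Omega$ there is $L$ with
\[
 |\mathcal DK_y(z,w)|\le C_M\jb z^L\jb{z-w}^{-M}\qquad\text{for all }M.
\]
For $s\in q^{-1}\mathbb Z$, let $\Psi^s$ consist of the operators $X$ for which $\jb a^{-s}K_{X_a}$ extends to a symbol.
\end{definition}

Symbols are closed under adjoints and under composition of kernels, by differentiation under the integral. Thus $\Psi^s\Psi^t\subseteq\Psi^{s+t}$. By Taylor's formula, a symbol that vanishes to order $e_i$ on each $\Omega_i$ is $\prod\rho_i^{e_i}$ times a symbol. If $X\in\Psi^0$, then \eqref{eq:translate} gives $|K_{X_a}(z,w)|=|K_{X_{a+z}}(0,w-z)|$. Its symbol therefore satisfies
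\begin{equation}\label{eq:decay}
 |K_y(z,w)|\le C_M\jb{z-w}^{-M}\qquad(y\in\Omega),
\end{equation}
and is the kernel of a uniformly bounded family of operators $X_y$. In particular, $X$ is bounded.

\subsection{The calculus}

We need two sources of symbols. The proof of the second is the commutator method of Beals \cite{Bea}.

\begin{lemma}\label{lem:number}
We have $\Lambda^s\in\Psi^s$ and $T_j\in\Psi^0$. The kernel of $(T_j)_a-a_j/\jb a$ is $\jb a^{-1}$ times a symbol.
\end{lemma}
\begin{proof}
Write $K_1$ for the kernel of the identity. The translate of $z_j$ has kernel $(z_j+a_j)K_1$. Hence $z_j\in\Psi^1$ and $\Lambda^2=1+\sum z_jz_j^*\in\Psi^2$, and it suffices to treat $s=-2\sigma<0$. From $\Gamma(\sigma)\Lambda^{-2\sigma}=\int_0^1|\log(1-u)|^{\sigma-1}(1-u)^Ndu$ we see that $(\Lambda^{-2\sigma})_a$ has kernel
\[
 \frac1{\Gamma(\sigma)}\int_0^1|\log(1-u)|^{\sigma-1}K_1(z,w)e^{-u\langle z+a,w+a\rangle}du .
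\]
With $x=(z+w)/2$ we have $|K_1(z,w)e^{-u\langle z+a,w+a\rangle}|\le e^{-|z-w|^2/4}e^{-u|a+x|^2}$. This gives the symbol estimates for bounded $a$. For large $a$ write $a=\zeta/\rho$ with $|\zeta|=1$, and split the integral smoothly into parts with $u\ge1/4$ and $u\le1/2$.

In the first part, derivatives in $(\rho,\zeta)$ produce polynomial factors in $|a|,z,w$, and $|a|^le^{-|a+x|^2/4}\le C_l\jb x^l$. This part is a symbol, flat at $\rho=0$. After the substitution $u=\rho^2\tau$, the second part multiplied by $|a|^{2\sigma}$ is
\[
 \frac{K_1(z,w)}{\Gamma(\sigma)}\int_0^\infty\tau^{\sigma-1}h(\rho^2\tau)e^{-\tau\langle\zeta+\rho z,\zeta+\rho w\rangle}d\tau,
\]
where $h$ is smooth, $h(0)=1$, and $h=0$ beyond $1/2$. Derivatives produce polynomial factors in $\tau,z,w$. For $l>0$,
\[
 \int_0^{\rho^{-2}}\tau^{l-1}e^{-\tau|\zeta+\rho x|^2}d\tau\le C_l\jb x^{2l},
\]
since either $|\zeta+\rho x|\ge1/2$ or $\rho^{-1}\le2|x|$. So this part satisfies the symbol estimates in $(\rho,\zeta)$, and it equals $K_1$ at $\rho=0$. As $\rho$ and $\zeta$ are smooth near $\partial\Omega$, we get $\Lambda^s\in\Psi^s$. Taylor's formula in $\rho$ and $T_j=z_j\Lambda^{-1}$ give the remaining claims.
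\end{proof}

\begin{lemma}\label{lem:calculus}
If $H=H^*\in\Psi^0$ and $\chi\in C_c^\infty(\mathbb R)$, then $\chi(H)\in\Psi^0$. Each constant in the symbol estimates for $\chi((H-\lambda)/\eta)$ is $O(\eta^{-C})$, uniformly in $\lambda\in\mathbb R$ and $0<\eta\le1$.
\end{lemma}
\begin{proof}
Let $x$ be a real coordinate on $\C^d$, acting on $L^2(\mu)$ by multiplication. By \eqref{eq:decay} and Schur's test, the iterated commutators of $H_y$ with such coordinates are bounded uniformly in $y$. By Duhamel's formula, those of order $M$ of $U=e^{itH_y}$ are $O(\jb t^M)$. Apply the identity
\[
 (x(z)-x(w))\langle Uf,g\rangle=\langle[x,U]f,g\rangle+\langle U(x-x(w))f,g\rangle-\langle Uf,(x-x(z))g\rangle
\]
$M$ times, starting from $f=\tilde k_wu$ and $g=\tilde k_zv$. It gives $|K_U(z,w)|\le C_M\jb t^M\jb{z-w}^{-M}$. Next, the formula
\[
 e^{itH_{y'}}-e^{itH_y}=i\int_0^te^{isH_{y'}}(H_{y'}-H_y)e^{i(t-s)H_y}ds
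\]
and dominated convergence allow us to differentiate $K_U$ repeatedly in $y$. Each derivative is a sum of integrals of compositions of such kernels with derivatives of the symbol of $H$. Thus $K_U$ is a symbol, with constants polynomial in $t$ and exponents $L$ independent of $t$. Fourier inversion proves both claims.
\end{proof}

\begin{proposition}\label{prop:graded}
We have $\cT_J\subseteq\Psi^0$, and every commutator of length $k$ belongs to $\Psi^{-k}$.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:G} gives $G=G(V)\in\Psi^0$. Since $k_bV\subseteq\overline J$, the operator $G$ vanishes on $\cQ_J$, and $G\ge c$ on $\overline J$ by Proposition~\ref{prop:gap}. Hence $P=\chi(G)$ for a suitable $\chi$, and the two lemmas give $\cT_J\subseteq\Psi^0$.

By Lemma~\ref{lem:number}, for each $X\in\cT_J$ there is a scalar function $\sigma\in C^\infty(\Omega)$ such that the kernel of $X_a-\sigma(a)Q_a$ is $\jb a^{-1}$ times a symbol. Now $Q_a$ is the unit of the translated algebra. Subtracting a scalar multiple of it from each of the $k$ entries leaves a commutator unchanged, and exhibits the factor $\jb a^{-k}$.
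\end{proof}

\section{Norms and singular values}\label{sec:asymptotics}

We now prove Theorem~\ref{thm:B}. Fix $X\in\cT_J$, and let $o_i$ be the order to which its symbol vanishes on $\Omega_i$. If every $o_i$ is infinite, then $X\Lambda^s$ is bounded for all $s$, which is the first alternative of the theorem. We assume from now on that $\alpha=\min_io_i/(2q)$ is finite.

\subsection{The norm in each degree}

Spheres of comparable large radii are close to each other in $\Omega$. This forces the spectra in comparable degrees to be close.

\begin{lemma}\label{lem:spectra}
Let $H=H^*\in\Psi^0$ commute with $N$, and let $H^{(n)}$ be its restriction to degree $n$. There is $\eps>0$ such that the spectra of $H^{(n)}$ and $H^{(n')}$ are at Hausdorff distance $O(n^{-\eps})$ whenever $n/2\le n'\le2n$.
\end{lemma}
\begin{proof}
Suppose that $H^{(n)}$ has an eigenvalue $\lambda$, with eigenvector $f$, at distance at least $\eta\in(0,1]$ from the spectrum of $H^{(n')}$. Put $F=\chi((H-\lambda)/\eta)$, where $0\le\chi\le1$ is smooth, supported in $(-1,1)$, and $\chi(0)=1$. Then $Ff=f$ and $FE_{n'}=0$.

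The maximum of $|K_{E_l}(w,w)|$ is $\gamma_l=e^{-l}l^l/l!\asymp l^{-1/2}$. When $|a|^2=l$ is a positive integer, put
\[
 \beta(a)=\gamma_l^{-1}\tr K_{FE_l}(a,a)=\int\tr K_{F_a}(0,w)\,\tilde\psi_a(w)\,d\mu(w),
\]
where $\psi_a=\gamma_l^{-1}D_aE_lk_a$, that is, $\psi_a(w)=e^{-\langle w,a\rangle}(1+\langle w,a\rangle/l)^l$. With $\zeta=a/|a|$,
\[
 \bigl|\tilde\psi_a(w)-e^{-\langle w,\zeta\rangle^2/2-|w|^2/2}\bigr|\le C\jb w^3/|a| .
\]
Indeed, this follows by expanding the logarithm when $\jb w^3\le|a|/2$, and both terms always have modulus at most one. By Lemma~\ref{lem:calculus}, $\beta$ therefore differs by $O(\eta^{-C}/|a|)$ from a function with Lipschitz constant $O(\eta^{-C})$ near $\partial\Omega$.

Let $a$ maximize $|\tilde f|$. Homogeneity of $f$ gives $|a|^2=n$. By \eqref{eq:Omega}, some $\rho_i(a)$ is $O(n^{-\eps_0})$, where $\eps_0=1/(2qd)$. Changing this coordinate by a bounded factor, we reach a point $a'$ with $|a'|^2=n'$. Since $\beta(a')=0$, we obtain $\beta(a)\le C\eta^{-C}n^{-\eps_0}$.

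On the other hand, evaluating $f=FE_nf$ at $a$ gives $1\le\int|K_{FE_n}(a,w)|\,d\mu(w)$. Since $0\le FE_n\le E_n$, the integrand is at most $\gamma_n\beta(a)^{1/2}$. The tube of radius $R\ge1$ about the circle $\{e^{i\theta}a\}$ has volume $O(\sqrt nR^{2d})$. Outside this tube we bound the integrand by the mean over $\theta$ of $|K_F(a,e^{i\theta}w)|$, and use \eqref{eq:decay}. Thus
\[
 1\le CR^{2d}\beta(a)^{1/2}+C\eta^{-C}/R .
\]
Taking $R=2C\eta^{-C}$ gives $\beta(a)\ge c\eta^{C'}$. The two bounds on $\beta(a)$ show that $\eta=O(n^{-\eps})$. The roles of $n$ and $n'$ can be exchanged.
\end{proof}

\begin{proposition}\label{prop:norm}
There are $c,\eps>0$ with $\|X|_{\cQ_{J,n}}\|=cn^{-\alpha}(1+O(n^{-\eps}))$.
\end{proposition}
\begin{proof}
The operator $A=X\Lambda^{2\alpha}$ lies in $\Psi^0$. By the choice of $\alpha$, its symbol does not vanish identically on $\partial\Omega$. Since $k_w\to0$ weakly as $|w|\to\infty$, it follows that $A$ is not compact. Write $X$ as a finite sum of $X^{(j)}\in\cT_J$, where $X^{(j)}$ shifts degrees by $j$. Then $H=\Lambda^{2\alpha}\sum_jX^{(j)*}X^{(j)}\Lambda^{2\alpha}$ lies in $\Psi^0$, commutes with $N$, and satisfies $\|H^{(n)}\|=\|AE_n\|^2$. Summing Lemma~\ref{lem:spectra} over dyadic degrees gives $\|AE_n\|^2=c^2+O(n^{-\eps})$. If $c$ were zero, every $X^{(j)}\Lambda^{2\alpha}$ would be compact, and so would $A$.
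\end{proof}

\subsection{Volumes near the corners}

Suppose that $\alpha>0$, so that every $o_i\ge1$. Put $e_i=o_i$ when $o_i$ is finite, and let $e_i$ be a large integer otherwise. Write the symbol of $X$ as $\varpi K'$, where $\varpi=\prod\rho_i^{e_i}$ and $K'$ is a symbol. Choose $L\ge0$ for $K'$ and its first derivatives. For a large $M$, to be fixed below, put
\[
 \|K\|_*=\sup_{z,w}\jb z^{-L}\jb{z-w}^M|K(z,w)|,\qquad u(y)=\|K'_y\|_*,\qquad W(a)=\|K_{X_a}\|_*=\varpi(a)u(a).
\]
The function $u$ is Lipschitz on $\Omega$, and $W(a+b)\le C\jb b^LW(a)$. For $0<p_1\le1$ and any union $E$ of unit lattice cubes,
\begin{equation}\label{eq:cubes}
 \|1_EX\|_{p_1}^{p_1}\le C\int_EW^{p_1}d\mu .
\end{equation}
Indeed, $X_a$ maps unit vectors to entire functions that are $O(W(a))$ on any fixed ball. Truncating their Taylor series gives $s_m(1_EX)\le CW(a)e^{-cm^{1/d}}$ when $E$ is one cube and $a\in E$. Since $\|\cdot\|_{p_1}^{p_1}$ is subadditive, \eqref{eq:cubes} follows.

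Define the rational number
\[
 p=\max\{v_i/o_i:o_i<\infty\}.
\]
If $p\le0$, then \eqref{eq:Omega} and \eqref{eq:cubes}, with the free $e_i$ large enough, would put $X$ in every $\cS_{p_1}$. But the restrictions of $X$ to the degrees in a sparse arithmetic progression have orthogonal ranges, so Proposition~\ref{prop:norm} gives $s_m(X)\ge cm^{-\alpha}$. Hence $p>0$.

Fix the free $e_i$ so that $v_i<pe_i$, and call a face \emph{critical} if $v_i=pe_i$. Then fix $0<p_1<\min(1,p)$, an integer $p_2>p$, and $M>2d+Lp_2$. Let $\ell$ be the largest number of critical faces through a point where $u\ne0$. Since $K'$ does not vanish identically on any critical face, $1\le\ell\le d$. Put
\[
 \cN(\eps)=\eps^{-p}\log^{\ell-1}(1/\eps).
\]

\begin{lemma}\label{lem:volume}
Let $\Phi$ be continuous on $\Omega\times(0,\infty)$, with $0\le\Phi(y,t)\le C\min\{(tu(y))^{p_1},(tu(y))^{p_2}\}$. Then $\cN(\eps)^{-1}\int\Phi(a,\varpi(a)/\eps)\,d\mu(a)$ has a finite limit as $\eps\to0$. The limit is positive if $\Phi(y,t)>0$ for some $t$ and some $y$ lying on $\ell$ critical faces.
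\end{lemma}
\begin{proof}
By a partition of unity, work in a small chart meeting $k$ critical faces. Use their functions $\rho_i^{e_i}$ as coordinates $x_1,\ldots,x_k\le1$, and call the other coordinates $x'$. By \eqref{eq:Omega}, the integral is
\[
 \eps^{-p}\int\phi(y,\varpi/\eps)\,\frac{dx_1}{x_1}\cdots\frac{dx_k}{x_k}\,d\lambda'(x'),
\]
where $\lambda'$ is a finite measure of full support, and $\phi$ is $t^{-p}\Phi$ times the cutoff and a positive continuous function. For some $\theta>0$ we have $\phi\le Cu^{p_1}\min(t,1/t)^\theta$. If $k=0$, the expression is $o(\eps^{-p})$ by dominated convergence.

Let $k\ge1$. After absorbing a positive factor into $x_1$, we have $\varpi=x_1\cdots x_k\varpi'(x')$ with $\varpi'\le1$. Put $l=\min(k,\ell)$, and split the chart according to which $l$ of the $x_i$ are smallest. Consider the part where $x_1,\ldots,x_l\le\xi=\min_{i>l}x_i$, with $\xi=1$ if $l=k$. The function $u$ is H\"older in these coordinates, and vanishes where $\ell+1$ of the $x_i$ vanish. Hence $u^{p_1}\le C\xi^{\theta'}$ for some $\theta'>0$.

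Fix $t=\varpi/\eps$, $x'$ and $x_{l+1},\ldots,x_k$. The numbers $s_i=-\log x_i$ with $i\le l$ then range over the simplex
\[
 s_i\ge-\log\xi,\qquad s_1+\cdots+s_l=\log(1/\eps)-\log t+\log(x_{l+1}\cdots x_k\varpi').
\]
Its volume divided by $\log^{l-1}(1/\eps)$ tends to $1/(l-1)!$ and is at most $(1+|\log t|)^{l-1}$. Outside a vanishing fraction of it, all the $s_i$ tend to infinity. Since $\xi^{\theta'}$ is integrable for $\prod_{i>l}dx_i/x_i$, dominated convergence shows that our part, divided by $\eps^{-p}\log^{l-1}(1/\eps)$, tends to
\[
 \frac1{(l-1)!}\int\phi\big|_{x_1=\cdots=x_l=0}\,\frac{dt}t\prod_{i>l}\frac{dx_i}{x_i}\,d\lambda' .
\]
Only the charts with $l=\ell$ contribute to the limit in the statement, and both claims follow.
\end{proof}

\subsection{The counting function}

Let $n(\eps;X)$ be the number of singular values of $X$ greater than $\eps$. We remove the region where $X/\eps$ is large and compute the moments of what remains.

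\begin{proposition}\label{prop:count}
The ratio $n(\eps;X)/\cN(\eps)$ has a finite positive limit as $\eps\to0$.
\end{proposition}
\begin{proof}
Let $0\le\vartheta\le1$ be continuous, equal to one on $[0,1]$ and zero on $[2,\infty)$. On $L^2(\mu)\otimes\C^r$ put $A_\eps=\eps^{-1}\vartheta(W/\eps)X$. For $y\in\Omega$ and $t>0$, let $A(y,t)$ be the operator with kernel
\[
 \vartheta\bigl(t\|K'_y(z+\cdot,z+\cdot)\|_*\bigr)\,tK'_y(z,w).
\]
Then $D_aA_\eps D_{-a}=A(a,\varpi(a)/\eps)$. This kernel is continuous in $(y,t)$ and is bounded by
\begin{equation}\label{eq:cutoff}
 \min\{2,\,tu(y)\jb z^L\}\jb{z-w}^{-M}.
\end{equation}
In particular, the $A_\eps$ are uniformly bounded. For $2j\ge p_2$, let $\Phi_j(y,t)$ be the mean over $z\in\B_d$ of the matrix trace of the kernel of $(A(y,t)A(y,t)^*)^j$ at $(z,z)$. Then
\[
 \operatorname{Tr}(A_\eps A_\eps^*)^j=\int\Phi_j(a,\varpi(a)/\eps)\,d\mu(a).
\]
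The first bound in \eqref{eq:cutoff} shows that $\Phi_j$ is bounded and continuous. Using the second bound in $p_2$ of the factors gives $\Phi_j\le C_j(tu)^{p_2}$, because $M>2d+Lp_2$. So Lemma~\ref{lem:volume} applies.

Suppose that $u(y)\ne0$. As $e^{|z|^2/2}K'_y(z,w)$ is entire in $z$, it does not vanish identically on $\B_d\times\C^d$. For small $t$ the cutoff equals one on $\B_d$, so $A(y,t)^*1_{\B_d}\ne0$ and hence $\Phi_j(y,t)>0$. Thus $\cN(\eps)^{-1}\operatorname{Tr}(A_\eps A_\eps^*)^j$ has a positive limit for each $j\ge p_2/2$. By the Weierstrass theorem, $n(s;A_\eps)/\cN(\eps)$ has a finite limit $\nu(s)$ for all but countably many $s>0$, and $\nu(s)>0$ for small $s$.

By \eqref{eq:cubes} and Lemma~\ref{lem:volume},
\[
 \|X/\eps-A_\eps\|_{p_1}^{p_1}\le C\int_{W>c\eps}(W/\eps)^{p_1}d\mu\le C\cN(\eps).
\]
For every $\eta>0$ we therefore have
\[
 n(s;A_\eps)\le n(s\eps;X),\qquad n((1+\eta)s\eps;X)\le n(s;A_\eps)+C(\eta s)^{-p_1}\cN(\eps).
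\]
If $c_-$ and $c_+$ are the lower and upper limits of $n(\eps;X)/\cN(\eps)$, then
\[
 s^p\nu(s)\le c_-\le c_+\le(1+\eta)^p\bigl(s^p\nu(s)+C\eta^{-p_1}s^{p-p_1}\bigr).
\]
Thus $0<c_-\le c_+<\infty$. Letting $s\to0$ and then $\eta\to0$ gives $c_-=c_+$.
\end{proof}

Inverting $n(\eps;X)\sim c\cN(\eps)$ gives the asymptotics of $s_m(X)$. Together with Proposition~\ref{prop:norm}, this proves Theorem~\ref{thm:B}.

\begin{example}\label{ex:logs}
Fix $1\le\ell<\delta$ and positive integers $a,b$ with $(\ell-1)a<b<\ell a$. Put $e=\ell a-b+1$ and
\[
 J=\bigl(x^2,\ xy,\ y^{e+1},\ (z_1\cdots z_\ell)^ax-z_\delta^by^e\bigr)\subseteq\C[z_1,\ldots,z_\delta,x,y].
\]
The shift $S_x$ has square zero. It sends the monomials $z^\gamma$ to orthogonal vectors and vanishes on their orthogonal complement. Projecting $xz^\gamma$ away from the multiple of the binomial in which it occurs, if there is one, we find that the nonzero eigenvalues of $[S_x^*,S_x]$ are $\pm\lambda_\gamma$, where
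\[
 \lambda_\gamma=\frac1{|\gamma|+1}\cdot\frac{B}{A+B},\qquad
 A=\prod_{i=1}^{\ell}\prod_{j=0}^{a-1}(\gamma_i-j),\qquad B=e!\prod_{j=1}^b(\gamma_\delta+j).
\]
If $\lambda_\gamma>1/t$, then $|\gamma|<t$ and $A\le Ct^b$. Conversely, for a small $c>0$ and large $t$, we have $\lambda_\gamma>1/t$ whenever all $\gamma_i\le2ct$, $\gamma_\delta\ge ct$ and $\gamma_1\cdots\gamma_\ell\le(ct)^{b/a}$. Only $O(t^{\delta-1})$ indices with $|\gamma|<t$ have $A=0$. Hence $n(1/t;[S_x^*,S_x])\asymp t^p\log^{\ell-1}t$ with $p=\delta-\ell+b/a$.
\end{example}

\section{Elliptic regularity and the higher commutators}\label{sec:regularity}

It remains to treat nonhomogeneous submodules. We prove the following principle, which applies to closed submodules that need not be generated by polynomials. Its rank hypothesis is automatic when $\kappa\ge d$.

\begin{theorem}\label{thm:self}
Let $1-Q$ be the projection onto a closed subspace of $H_d^2\otimes\C^r$ invariant under all $T_j$, and put $S_j=QT_jQ$. Suppose that for a real number $\kappa>1$ and all $j$,
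\[
 \rank(QE_{\le n})=O(n^\kappa),\qquad s_m([S_j^*,S_j])=O(m^{-1/\kappa}).
\]
Then every commutator $X$ of length $k$ satisfies $s_m(X)=O(m^{-k/(2\kappa)})$.
\end{theorem}

Throughout the section, $p=2\kappa>2$.

\subsection{An equation for the projection}

We use the Hardy model of Subsection~\ref{subsec:models}, and extend operators by zero to $L^2(\partial\B_d)\otimes\C^r$. Let $\Pi$ be the Szeg\H o projection and $Z_j$ multiplication by $z_j$. Now $N$ denotes the generator of the circle action on this larger space, with eigenprojections $E_n$ for $n\in\mathbb Z$. We write $\nabla^i$ for any product of $i$ of the commuting derivations $[Z_j,\cdot\,]$ and $[Z_j^*,\cdot\,]$.

\begin{definition}
An operator $A$ is \emph{ambient of weight $w\ge0$} if it shifts degrees by a bounded amount and $\|(\nabla^iA)E_n\|=O(\jb n^{-(w+i)/2})$ for all $i\ge0$. A \emph{word} is a product of ambient operators and at least one factor $\nabla^iQ$ with $i\ge0$. Such a factor has weight $i$, and the weight of a word is the sum of the weights of its factors.
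\end{definition}

Ambient operators are closed under adjoints, and their weights add under products. Each derivation raises the weight by one, both for ambient operators and for sums of words.

\begin{lemma}\label{lem:ambient}
The operators $\Pi$ and $T_j$ are ambient of weight zero. The operators $T_j-\Pi Z_j\Pi$ and $[T_i^*,T_j]$ are ambient of weight two.
\end{lemma}
\begin{proof}
Applying $\nabla^i$ multiplies a kernel by $h(z-w,\bar z-\bar w)$, where $h$ is a monomial of degree $i$. We have $(\nabla^i\Pi)E_n=0$ for $n<-i$. For large $n$, taking the $n$th Fourier coefficient in $w$ shows that $(\nabla^i\Pi)E_n$ has kernel
\[
 \operatorname*{Res}_{\lambda=\tau}\ h(z-\lambda w,\bar z-\lambda^{-1}\bar w)\frac{\lambda^{n+d-1}}{(\lambda-\tau)^d},\qquad\tau=\langle z,w\rangle .
\]
Rotating $w$ does not change its modulus, so we may assume $\tau\ge0$. Then $|z-w|^2=2(1-\tau)$. If $\tau<1/2$, integration over $|\lambda|=3/4$ gives $O((3/4)^n)$. Otherwise, integration over $|\lambda-\tau|=1/n$ gives the bound
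\[
 Cn^{d-1}\bigl(\sqrt{1-\tau}+1/n\bigr)^ie^{-n(1-\tau)}\le Cn^{d-1-i/2}e^{-n(1-\tau)/2}.
\]
The integral of $e^{-n(1-|\langle z,w\rangle|)/2}$ over the sphere is $O(n^{1-d})$. Schur's test now shows that $\Pi$ has weight zero.

Let $g(n)$ be $\sqrt{(n+d)/(n+1)}-1$ or $1/(n+1)$ for $n\ge0$, and zero for $n<0$. Its $i$th differences are $O(\jb n^{-1-i})$, so $g(N)$ is ambient of weight two. The other claims follow from the formula for $T_j$ and from \eqref{eq:compression}.
\end{proof}

If $X=\Pi X\Pi$, then $[Z_j,X]=[\Pi Z_j\Pi,X]+[Z_j,\Pi]X+X[Z_j,\Pi]$. By the lemma,
\begin{equation}\label{eq:exchange}
 [Z_j,X]=[T_j,X]+AX+XA',
\end{equation}
where $A,A'$ are ambient of weight one. The same holds for $Z_j^*$ and $T_j^*$. Fix a unit vector $e\in\C^d$, and put $Z=\sum e_jZ_j$ and $T=\sum e_jT_j$.

\begin{lemma}\label{lem:equation}
Every commutator of length $k$ is a sum of words of weight $k$. The operator $Y=[Z,[Z^*,Q]]$ is a sum of words of weight two whose factors are ambient or among $Q$, $[Z,Q]$ and $[Z^*,Q]$.
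\end{lemma}
\begin{proof}
By \eqref{eq:exchange}, $B_j=[T_j,Q]$ is a sum of words of weight one. By \eqref{eq:compression}, $[S_i^*,S_j]$ is then a sum of words of weight two, and $[S_i,S_j]=0$. If $X=QXQ$ is a sum of words of weight $k$, then $[S_j,X]=Q[T_j,X]Q$ is a sum of words of weight $k+1$, and likewise for $S_j^*$. The Leibniz rule gives the first claim.

Put $B=[T,Q]=PTQ$, where $P=\Pi-Q$. Block multiplication, using $QTP=0$, gives
\[
 [T,[T^*,Q]]=B^*B-BB^*+Q[T^*,T]P .
\]
Two applications of \eqref{eq:exchange} give the second claim.
\end{proof}

\subsection{Differences and dyadic pieces}

For $a\in\C$ put $U_a=e^{i\re(\bar aZ)}$ and $\Delta_aX=U_aXU_a^*-X$. For operators depending on parameters $1\le|a|\le t$, write $X\prec\eta$ if $X$ is the sum of an operator of rank $O(t^p)$ and one of norm $O(\eta)$. This relation is compatible with sums and products. We say that a fixed operator $X$ has \emph{type} $(w,\nu)$ if
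\[
 \Delta_a^jX\prec t^{-w}(|a|/t)^{\min(j,\nu)}\qquad\text{for each }j\ge0 .
\]
Every bounded operator has type $(0,0)$. For $w>0$, type $(w,0)$ means that $s_m(X)=O(m^{-w/p})$.

\begin{lemma}\label{lem:words}
If each factor $\nabla^iQ$ of a word of weight $w$ has type $(i,\nu)$, then the word has type $(w,\nu)$.
\end{lemma}
\begin{proof}
By the Leibniz rule for differences, $\Delta_a^j$ of the word is a finite sum of products. Their factors are conjugates, by unitaries $U_b$ with $|b|\le jt$, of differences of the original factors, and the orders of these differences add up to $j$. For $|b|=O(t)$, the unitary $U_b$ is within $O(e^{-t})$ of a Taylor polynomial of degree $O(t)$. Up to such errors, which are negligible, it shifts degrees by $O(t)$.

Let $F$ be the projection onto $|N|\le t^2$. Consider a factor $A'=U_b(\Delta_a^lA)U_b^*$, where $A$ is ambient of weight $w'$. It is $|a|^l$ times an average of conjugates of bounded linear combinations of the $\nabla^lA$. Hence
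\[
 \|A'(1-F)\|+\|(1-F)A'\|\le Ct^{-w'}(|a|/t)^l .
\]
Suppose that $Q$ occurs to the right of $A'$, the other case being symmetric. Expand the nearest factor containing $Q$. Everything between $A'$ and this $Q$ shifts degrees by $O(t)$, up to negligible errors. So if $A'$ is replaced by $A'F$, each resulting term factors through $E_{\le t^2+Ct}Q$ up to such errors, and this operator has rank $O(t^p)$. We may therefore replace $A'$ by $A'(1-F)$.

Do this for each ambient factor, and multiply the estimates for all the factors. The claim follows, since $\sum\min(j_i,\nu)\ge\min(\sum j_i,\nu)$.
\end{proof}

We use Arveson's spectral decomposition for the group $U_a$ \cite{Arv74}. The function $a\mapsto U_aXU_a^*$ is bounded and of exponential type two. It is thus the Fourier transform of an operator-valued distribution supported in $\{\xi\in\C:|\xi|\le2\}$. We call the support the \emph{frequency set} of $X$, and write $\phi\cdot X$ for the value of the distribution at a smooth function $\phi$. This action is multiplicative in $\phi$, and
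\[
 e^{i\re(\bar a\xi)}\cdot X=U_aXU_a^*,\qquad \xi\cdot X=[Z,X],\qquad\bar\xi\cdot X=[Z^*,X].
\]

Let $0<q\le\infty$ and $\theta=\min(1,q)$, so that $\|\cdot\|_q^\theta$ is subadditive. Let $\phi$ range over a bounded set of test functions supported in $|\xi|\le8$. If $K\ge8$ and $X$ has frequencies in $|\xi|\le K2^{-l}$, then
\begin{equation}\label{eq:multiplier}
 \|\phi(2^l\xi)\cdot X\|_q^\theta\le CK^{2(1-\theta)}\|X\|_q^\theta .
\end{equation}
To see this, replace $\phi$ by its periodization with period $4K$ in both real directions. This does not change the left side. The Fourier series then writes $\phi(2^l\xi)\cdot X$ as a combination of unitary conjugates of $X$, with coefficients $O(K^{-2}(1+|n|/K)^{-M})$ for $n\in\mathbb Z^2$ and every $M$. Summing their $\theta$th powers gives \eqref{eq:multiplier}.

Choose a smooth $\chi$ equal to one for $|\xi|\le3$ and zero for $|\xi|\ge4$. Put $\psi(\xi)=\chi(\xi)-\chi(2\xi)$ and $X_{[l]}=\psi(2^l\xi)\cdot X$ for $l\ge0$. Then
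\begin{equation}\label{eq:dyadic}
 X=\sum_{0\le l<n}X_{[l]}+\chi(2^n\xi)\cdot X,
\end{equation}
and each term has operator norm $O(\|X\|)$. The next lemma replaces averaging when $q<1$.

\begin{lemma}\label{lem:dyadic}
Suppose that $\nu\theta>2(1-\theta)$, and that for some $j$ we have $\|\Delta_a^jX\|_q\le C|a|^\nu$ for all $|a|\ge1$. Then $\|X_{[l]}\|_q=O(2^{l\nu})$.
\end{lemma}
\begin{proof}
The functions $e^{i\re(\bar\omega\xi)}-1$ with $\omega\in\{1,i\}$ have no common zero on the support of $\psi$. So $\psi=\sum_\omega\psi_\omega(e^{i\re(\bar\omega\xi)}-1)^j$ for test functions $\psi_\omega$ supported in $|\xi|\le4$. Fix an integer $h\ge1$, and put $X'=X-\sum_{0\le n<l-h}X_{[n]}$. By \eqref{eq:dyadic}, $X'$ has frequencies in $|\xi|\le2^{h+2-l}$, and
\[
 X_{[l]}=X'_{[l]}=\sum_\omega\psi_\omega(2^l\xi)\cdot\Delta^j_{2^l\omega}X' .
\]
Apply \eqref{eq:multiplier} with $K=2^{h+2}$. With $C$ independent of $h$ and $l$, we obtain
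\[
 \|X_{[l]}\|_q^\theta\le C2^{2h(1-\theta)}\Bigl(2^{l\nu\theta}+\sum_{0\le n<l-h}\|X_{[n]}\|_q^\theta\Bigr).
\]
If $\|X_{[n]}\|_q^\theta\le C_12^{n\nu\theta}$ for $n<l$, the right side is at most $C2^{2h(1-\theta)}(1+C'C_12^{-h\nu\theta})2^{l\nu\theta}$. Choose $h$ so that $CC'2^{2h(1-\theta)-h\nu\theta}\le1/2$, and take $C_1=2C2^{2h(1-\theta)}$. Induction on $l$ proves the lemma.
\end{proof}

\subsection{The induction}

We can now use the equation $|\xi|^2\cdot Q=Y$ repeatedly.

\begin{proof}[Proof of Theorem~\ref{thm:self}]
For $s>0$, consider the statement
\begin{equation}\label{eq:R}
 \|Q_{[l]}\|_{p/s}=O(2^{ls}).
\end{equation}

We first prove it for $s<2$. By Lemma~\ref{lem:words}, $Q[T_j^*,T_j]Q$ has type $(2,0)$. The hypothesis and \eqref{eq:compression} then show that $B_j$ has type $(1,0)$. So do $[Z,Q]$ and $[Z^*,Q]$, by \eqref{eq:exchange}. Lemmas~\ref{lem:equation} and~\ref{lem:words} give $s_m(Y)=O(m^{-2/p})$. Now $Q_{[l]}=|\xi|^{-2}\psi(2^l\xi)\cdot Y$ is an integral of unitary conjugates of $Y$ against a function with $L^1$ norm $O(4^l)$. The sum of the first $m$ singular values is a norm, and $p>2$. Hence $s_m(Q_{[l]})\le C\min(1,4^lm^{-2/p})$, which gives \eqref{eq:R} for $s<2$.

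Next suppose that \eqref{eq:R} holds for a noninteger $s>1$. For the moment, form $\nabla^i$ from $Z$ and $Z^*$ only. We claim that
\begin{equation}\label{eq:type}
 \nabla^iQ\text{ has type }(i,s-i)\qquad(0\le i<s).
\end{equation}
On operators with frequencies in $|\xi|\le2^{2-l}$, inequality \eqref{eq:multiplier} shows that $\Delta_a^j\nabla^i$ multiplies each $\|\cdot\|_q$ by at most $C2^{-li}\min(1,|a|2^{-l})^j$. Decompose $Q$ by \eqref{eq:dyadic}, with $t\le2^n<2t$. The last term contributes operator norm $O(t^{-i}(|a|/t)^j)$. The $l$th term contributes at most $C2^{l(s-i)}\min(1,|a|2^{-l})^j$ in $\cS_{p/s}$. Since $0<s-i\ne j$, these bounds are geometric on either side of $2^l=|a|$. The sum of these terms therefore has quasi-norm $O(t^{s-i}(|a|/t)^{\min(j,s-i)})$. As $X\prec t^{-s}\|X\|_{p/s}$ for every $X$, this proves \eqref{eq:type}.

Lemmas~\ref{lem:equation} and~\ref{lem:words} now show that $Y$ has type $(2,s-1)$. Fix $j>s$. Using also $s_m(Y)=O(m^{-2/p})$ when $m=O(|a|^p)$, we get
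\[
 s_m(\Delta_a^jY)\le Cm^{-2/p}\min(1,|a|m^{-1/p})^{s-1}\qquad(|a|\ge1).
\]
Let $2<s'<s+1$ and $q=p/s'$. Summing over $m$ gives $\|\Delta_a^jY\|_q\le C|a|^{s'-2}$. The condition $(s'-2)\theta>2(1-\theta)$ is clear when $q\ge1$, and for $q<1$ it is exactly $p>2$. Lemma~\ref{lem:dyadic} gives $\|Y_{[l]}\|_q=O(2^{l(s'-2)})$. The frequencies of $Y_{[l]}$ satisfy $|\xi|\asymp2^{-l}$, so \eqref{eq:multiplier} gives $\|Q_{[l]}\|_q\le C4^l\|Y_{[l]}\|_q$. This is \eqref{eq:R} for $s'$.

By iteration, \eqref{eq:R} holds for all $s$. By \eqref{eq:type}, each $\nabla^iQ$ formed from $Z$ and $Z^*$ has type $(i,0)$, for every choice of $e$. These operators are polynomials in $e$ and $\bar e$, and their coefficients are nonzero multiples of the general $\nabla^iQ$. Each coefficient is a linear combination of finitely many values, so every $\nabla^iQ$ has type $(i,0)$. By Lemmas~\ref{lem:equation} and~\ref{lem:words}, a commutator of length $k$ has type $(k,0)$, as required.
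\end{proof}

We end by assembling the proof of the main theorem.

\begin{repeatA}
Let $J\subseteq R_d^r$ be a submodule of infinite codimension, and let $X$ be a commutator of length $k$. Then $X\in\cS_p$ for every $p>2\delta/k$. If $J$ is homogeneous, then moreover
\[
 \|X|_{\cQ_{J,n}}\|\le C(n+1)^{-k/2},\qquad s_m(X)=O(m^{-k/(2\delta)}).
\]
\end{repeatA}
\begin{proof}
Infinite codimension gives $\delta\ge1$. By \eqref{eq:rank} and Theorem~\ref{thm:DFT}, the hypotheses of Theorem~\ref{thm:self} hold for every $\kappa>\delta$. Thus $s_m(X)=O(m^{-k/(2\kappa)})$ for all such $\kappa$, which is the first assertion.

If $J$ is homogeneous, Proposition~\ref{prop:graded} and Lemma~\ref{lem:number} give $X\Lambda^k\in\Psi^0$. This operator is bounded, which is the estimate in degree $n$. It also gives $\|X(1-E_{\le n})\|=O(n^{-k/2})$, while $XE_{\le n}$ has rank $O(n^\delta)$ by \eqref{eq:rank}. Hence $s_m(X)=O(m^{-k/(2\delta)})$.
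\end{proof}

\end{document}
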